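\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The slice-ribbon conjecture for 3-braid knots of large determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smoothly slice 3-braid knot is ribbon whenever its determinant exceeds a fixed power of its crossing number. The open case consists of the knots associated to the torus bundles that bound rational homology circles, and in this range we determine which of them are topologically slice. In particular, only finitely many Turk's head knots $Th(3,n)$ are slice. The obstruction is a triple cup product with dihedral coefficients.
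\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{simone}, Simone showed that the hyperbolic torus bundles bounding rational homology circles are indexed by a set of integer strings $\cS_{2c}$. The same strings index the only 3-braid knots for which the slice-ribbon conjecture is open. The double branched covers of these knots all bound rational homology balls, so the lattice arguments that handle other 3-braids say nothing about them. The purpose of this article is to decide which of them are slice, apart from a polynomially small subfamily.

For a string $\ba=(a_1,\ldots,a_n)$ with all $a_i\ge2$ and some $a_j\ge 3$, let $K_{\ba}$ be the closure of the alternating braid $\sigma_1\sigma_2^{-(a_1-2)}\cdots\sigma_1\sigma_2^{-(a_n-2)}$. Strings $(b_1,\ldots,b_k)$ and $(c_1,\ldots,c_l)$ are \textit{linear-dual} if they are the Hirzebruch--Jung expansions of fractions $p/q$ and $p/(p-q)$. The dual of $(1)$ is empty, and $2^{[x]}$ stands for $x$ entries equal to $2$.

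\begin{definition}[\cite{simone}] The following sets are taken up to cyclic reordering and reversal. The strings $(b_i)$ and $(c_j)$ are linear-dual, and $x,x_i,m\ge0$.
\begin{itemize}
\item $\cS_{2a}=\{(b_1+3,b_2,\ldots,b_k,2,c_l,\ldots,c_1)\}$
\item $\cS_{2b}=\{(3+x,b_1,\ldots,b_{k-1},b_k+1,2^{[x]},c_l+1,c_{l-1},\ldots,c_1)\mid k+l\ge2\}$
\item $\cS_{2c}=\{(3+x_1,2^{[x_2]},\ldots,3+x_{2m+1},2^{[x_1]},3+x_2,\ldots,2^{[x_{2m+1}]})\}$
\end{itemize}
\end{definition}

\begin{thm}[\cite{baldwin,lisca,simone,brejevs,bs}]\label{known}
A smoothly slice 3-braid knot is either ribbon or of the form $K_{\ba}$ with $\ba\in\cS_{2c}$. Every knot $K_{\ba}$ with $\ba\in\cS_{2a}\cup\cS_{2b}$ is ribbon.
\end{thm}

The knots coming from $\cS_{2c}$ are strongly positive amphichiral, and hence algebraically slice \cite{long}. Seven of them have been shown not to be slice, by individual computations of twisted Alexander polynomials due to Sartori \cite{sartori}, Aceto, Meier, Miller, Miller, Park, and Stipsicz \cite{ammmps}, and Brejevs \cite{brejevs}. Brejevs and Simone \cite{bs} ask which members of the family are slice, and point out that it is not even known whether infinitely many fail to be. Let $c(K)$ denote the crossing number.

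\begin{thm}\label{mainthm}
There is an absolute constant $C$ such that every smoothly slice 3-braid knot $K$ with $\det K\ge c(K)^C$ is ribbon.
\end{thm}

By Theorem \ref{known}, this follows from the next classification.

\begin{thm}\label{thm1}
There is an absolute constant $C$ with the following property. If $\ba\in\cS_{2c}$ and $K=K_{\ba}$ is a knot with $\det K\ge c(K)^C$, then the following are equivalent:
\begin{enumerate}
\item $K$ is topologically slice;
\item $K$ is ribbon;
\item $\ba\in\cS_{2a}\cup\cS_{2b}$.
\end{enumerate}
\end{thm}

The determinant of $K_{\ba}$ grows at least exponentially with the number of twist regions, so the hypothesis is rarely violated. The number of knots from $\cS_{2c}$ with at most $n$ crossings is exponential in $n$, by \cite{bm}. This should be compared with the first part of the following corollary.

\begin{cor}\label{cor1}\hfill
\begin{enumerate}
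\item The number of 3-braid knots with at most $n$ crossings that are smoothly slice but not ribbon is bounded by a polynomial in $n$.
\item For each $k$, the slice-ribbon conjecture holds for all but finitely many knots $K_{\ba}$ whose braid words have all exponents at most $k$ in absolute value.
\item Only finitely many Turk's head knots $Th(3,n)$, the closures of $(\sigma_1\sigma_2^{-1})^n$, are topologically slice.
\end{enumerate}
\end{cor}

\begin{remark} We do not prove the slice-ribbon conjecture for all 3-braid knots, and our proof does not give a value for $C$. Some hypothesis is needed in Theorem \ref{thm1}, since Brejevs \cite{brejevs} found further ribbon knots with strings $(3+m,3,3,2^{[m]},3,3)$. Their determinants are quadratic in their crossing numbers.
\end{remark}

\begin{question} Which knots from $\cS_{2c}$ with $\det K<c(K)^C$ are slice?\end{question}

\subsection{Connection to torus bundles}\label{bundles}
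Let $\ba\in\cS_{2c}$, $N=2m+1$, and $k_i=x_i+1$. Then $K=K_{\ba}$ is the closure of
$$\beta=\sigma_1^{k_1}\sigma_2^{-k_2}\cdots\sigma_1^{k_N}\,\sigma_2^{-k_1}\sigma_1^{k_2}\cdots\sigma_2^{-k_N}.$$
Apart from the unknot, its crossing number is $c=2\sum k_i$. The usual map from the braid group to $SL(2,\ZZ)$ takes $\beta$ to $A=B^2$, where
$$B=\begin{bmatrix}k_1&1\\1&0\end{bmatrix}\cdots\begin{bmatrix}k_N&1\\1&0\end{bmatrix}.$$
Set $t=\operatorname{tr}B$. Since $\det B=-1$, we have $A-1=tB$. So the double branched cover $Y$ of $K$ has $H_1(Y)=\ZZ^2/t\ZZ^2$, and $\det K=t^2$. We always assume that $K$ is a knot. Then $t$ is odd and $B$ has order $3$ modulo $2$.

The complement in $Y$ of the lifts of $K$ and of the braid axis is the torus bundle with monodromy $A$, with the $2$-torsion points of each fiber removed. The matrix $B$ acts on this bundle. This action covers the orientation-reversing symmetry of $S^3$ that preserves $K$ and the axis and exchanges the two halves of $\beta$.

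Let $M$ be the $0$-surgery on $K$, and let $M_2$ be its double cover. The symmetry forces $H^1(M_2;\CC_\chi)$ to be $2$-dimensional for many characters $\chi$ of $H_1(Y)$. We will show that a slice disk selects a line in sufficiently many of these planes, in such a way that all triple cup products vanish. The torus bundle lets us write the products as cotangent sums, and the poles of these sums show that such lines rarely exist. Triple linking numbers were used as a ribbon obstruction, in a different way, by Park and Powell \cite{pp}.

\subsection{Organization}
In Section \ref{obstructions}, we derive the obstruction from a structure theorem for the monodromy of a slice fibered knot. In Section \ref{braids}, we prove Theorem \ref{thm1} and Corollary \ref{cor1}, assuming one technical proposition. Section \ref{products} computes the triple products, and Section \ref{analysis} uses them to prove that proposition. Section \ref{monodromy}, which is independent of the others, proves the structure theorem. The Appendix contains two short calculations.

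\section{Obstructions}\label{obstructions}

Casson and Gordon \cite{cg} showed that the closed monodromy of a homotopy-ribbon fibered knot extends over a handlebody. For slice knots we use the following substitute, which is proved in Section \ref{monodromy}. Its conclusion is modeled on Bonahon's description of null-cobordant surface automorphisms \cite{bonahon}. We allow spheres in the inner boundary of a compression body.

\begin{thm}\label{pairing}
Let $\varphi\colon\Sigma\to\Sigma$ be the closed monodromy of a topologically slice fibered knot. Then $\varphi$ extends over a compression body $H$ with outer boundary $\Sigma$, whose inner boundary is a disjoint union of invariant surfaces $S_1,S_2,S_3$ such that:
\begin{itemize}
\item $S_1$ has an orientation-reversing involution $\iota$ that commutes with $\varphi$;
\item $\varphi$ is periodic on $S_2$; and
\item $S_3$ is a union of tori.
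\end{itemize}
\end{thm}

The knots of Section \ref{bundles} are closures of homogeneous braids, so they are fibered \cite{stallings}. We regard characters of $H_1(Y)$ as characters of $H_1(M_2)$ that are trivial on the lifted meridian.

\begin{prop}\label{obstruction}
Let $K$ be as in Section \ref{bundles}, and suppose it is topologically slice. Then there is a lattice $\Lambda\subset\ZZ^2$ of index at least $\sqrt t$, containing $(B-1)\ZZ^2$ or $(B+1)\ZZ^2$, with the following property. Let $\cF$ be the group of characters of $\ZZ^2/\Lambda$. For the nontrivial $\chi\in\cF$, there are nonzero classes $\ell_\chi\in H^1(M_2;\CC_\chi)$ such that $\ell_{\bar\chi}=\overline{\ell_\chi}$ and
$$\ell_{\chi_1}\cup\ell_{\chi_2}\cup\ell_{\chi_3}=0\quad\text{whenever }\chi_1\chi_2\chi_3=1.$$
\end{prop}

\begin{proof}
\textit{The lattice.} Let $J\subset H_1(\Sigma)$ consist of the classes that are homologous in $H$ to an element of $(1-\iota)H_1(S_1)$. It is isotropic and $\varphi$-invariant. The linking form on $H_1(Y)=H_1(\Sigma)/(\varphi^2-1)$ is $\pm x\cdot(\varphi^2-1)^{-1}y$, so the image $I$ of $J$ is isotropic.

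Write $H_1(Y)=E_+\oplus E_-$, where $E_\pm\cong\ZZ/t$ are the eigenspaces of $B$. They are isotropic because $B$ reverses the orientation of $Y$. Working one prime at a time, choose $x\in I$ whose components $x_\pm$ generate the two projections of $I$. Then $2\operatorname{lk}(x_+,x_-)=\operatorname{lk}(x,x)=0$. Since the pairing of $E_+$ with $E_-$ is perfect, the product of the orders of $x_+$ and $x_-$ divides $t$. Choose the sign for which $x_\pm$ has order at most $\sqrt t$, and let $\Lambda$ be the preimage of $\langle x_\pm\rangle\oplus E_\mp$. Every $\chi\in\cF$ vanishes on $J$. Hence it extends over $H$, and its restriction to $S_1$ is $\iota$-invariant.

\textit{The classes.} Consider the dihedral representation $\pi_1M\to(\ZZ^2/\Lambda)\rtimes\ZZ/2$. It extends over the mapping torus of $H$. Let $\rho_\chi$ be the associated real local system with fiber $\CC$, on which $\ZZ^2/\Lambda$ acts through $\chi$ and a meridian acts by conjugation. Then $H^1(M;\rho_\chi)$ is a real form of $H^1(M_2;\CC_\chi)$. The triple product of real classes on $M_2$ is twice their product on $M$, formed using $\operatorname{Re}(z_1z_2z_3)$.

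For an invariant surface $O\subset\partial H$, let $U_\chi(O)$ be the generalized $1$-eigenspace of $\varphi$ on $H^1(O;\rho_\chi)$. This is a symplectic vector space. For $\chi\ne1$, the fixed vectors in $U_\chi(\Sigma)$ form $H^1(M;\rho_\chi)$, which has dimension $2$ by Lemma \ref{planes}. So $U_\chi(\Sigma)$ has two Jordan blocks.

Let $O$ be an orbit of components of the inner boundary. The characteristic polynomial of $\varphi$ on $H_1(O)$ divides $\Delta_K$. We claim that $U_\chi(O)=0$ in each of three cases.
\begin{itemize}
\item \textit{The orbit has even length $w$.} The restriction of $\chi$ to a component is fixed by $\varphi^w$, and so is trivial because $\Delta_K(1)=\pm1$. If $U_\chi(O)\neq0$, then $\varphi^w$ has a root of unity as an eigenvalue on the homology of that component. So $\Delta_K$ vanishes at two roots of unity $\pm\zeta$, contradicting Lemma \ref{roots}.
\item \textit{The orbit has odd length and $\chi|_O$ is trivial.} Here $U_\chi(O)\ne0$ would give $\Delta_K(1)\Delta_K(-1)=0$.
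\item \textit{The orbit consists of tori and $\chi|_O$ is nontrivial.} Here $H^1(O;\rho_\chi)=0$.
\end{itemize}

In our dihedral group, any two reflections are conjugate by a unique element of $\ZZ^2/\Lambda$, since this group has odd order. Therefore, on the mapping tori of the odd orbits in $S_1$, the involution $\iota$ has a unique lift to the dihedral cover that is compatible with the double cover of the base circle. By uniqueness, the lift is an involution. It acts antisymplectically on $U_\chi(S_1)$, so its fixed space is Lagrangian.

For each odd orbit $O\subset S_2$, choose a Lagrangian in $U_\chi(O)$. Do so in a way that depends only on $\chi|_O$ and commutes with conjugation. Note that $\varphi$ acts trivially on $U_\chi(O)$.

The classes in $U_\chi(\Sigma)$ that extend over $H$, and whose restrictions to the inner boundary lie in these Lagrangians, form a $\varphi$-invariant Lagrangian. It contains a nonzero fixed vector, which we take as $\ell_\chi$. We choose these vectors compatibly with conjugation.

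\textit{The products.} Write $\ell_i=\ell_{\chi_i}$. These classes extend over the mapping torus of $H$. So their product is the sum of their products on the mapping tori $M_O$ of the inner orbits. On even orbits and on tori, all three classes vanish on the fiber, and the product is zero.

Let $O$ be an odd orbit. If one character, say $\chi_1$, is trivial on $O$, then $\ell_1|_{M_O}$ is a flat section times the class of the fibration. The product on $M_O$ is then a multiple of the symplectic pairing
\begin{equation}\label{pair}
\langle\ell_2|_O,\overline{\ell_3}|_O\rangle
\end{equation}
of two fixed vectors in $U_{\chi_2}(O)$.

Suppose $O\subset S_2$. Then (\ref{pair}) vanishes by our choice of Lagrangians. If no $\chi_i$ is trivial on $O$, then on a finite cover $O\times S^1$ all three classes are pulled back from $O$, and the product again vanishes.

Suppose $O\subset S_1$. If no $\chi_i$ is trivial on $O$, then the $\ell_i$ are determined by their restrictions to the fiber. They are therefore $\iota$-invariant, and the product on $M_O\cup M_{\iota O}$ vanishes. The same holds if $\chi_1|_O$ is trivial and $\iota O=O$, because $\iota$ fixes the flat section. Finally, suppose $\chi_1|_O$ is trivial and $\iota O\ne O$. The sum of the isomorphic modules $U_{\chi_2}(O)$ and $U_{\chi_2}(\iota O)$ is a subquotient of $U_{\chi_2}(\Sigma)$. So each has at most one Jordan block, and (\ref{pair}) vanishes.
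\end{proof}

\section{3-braid knots that are slice}\label{braids}

In this section we prove Theorem \ref{thm1}. By Theorem \ref{known}, we need only show that (1) implies (3). Suppose that no constant $C$ works. Then there is a sequence of topologically slice knots as in Section \ref{bundles}, with strings outside $\cS_{2a}\cup\cS_{2b}$, such that
$$\log c/\log t\longrightarrow0.$$
Fix a nonprincipal ultrafilter. In this section and in Section \ref{analysis}, vectors, matrices, and bounds depend on the term of the sequence, and all statements and limits are understood along the ultrafilter. Take $\Lambda$ from Proposition \ref{obstruction}. After replacing $B$ by $-B$ if necessary, we have $(B-1)\ZZ^2\subset\Lambda$.

\subsection{Analyzing $\Lambda$}
Call a quantity \textit{small} if its absolute value is at most $t^{o(1)}$, and \textit{negligible} if it is at most $t^{-\ep}$ for a fixed $\ep>0$. All vectors will be rational with small denominators. Write $v\equiv w$ if a small positive integer multiple of $v-w$ lies in $\Lambda$. The bound on the index of $\Lambda$ gives
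\begin{equation}\label{index}
v\equiv w\equiv0\quad\Longrightarrow\quad\det(v,w)=0\ \text{ or }\ |\det(v,w)|\ge t^{1/2-o(1)}.
\end{equation}

Extend $(k_i)$ periodically, and define $e_{-1}=(0,1)$, $e_0=(1,0)$, and $e_i=k_ie_{i-1}+e_{i-2}$ for $i\in\ZZ$. Consecutive vectors form a basis of $\ZZ^2$, and $Be_i=\pm e_{i+N}$. Let $w^-$ and $w^+$ be the contracting and expanding eigencoordinates of a vector $w$. Normalize them so that $e_0^+=1$ and $\det(v,w)=v^-w^+-v^+w^-$. By the elementary theory of continued fractions, $|e_i^+|$ increases and $|e_i^-|$ decreases, each by a factor of at most $c+1$ per step, and
\begin{equation}\label{cf}
|e_i^-e_i^+|\le1,\qquad |w^-w^+|\ge\frac1{c+2}\quad\text{for }0\ne w\in\ZZ^2.
\end{equation}

For a fixed real number $s$, call $(t^sw^-,t^{-s}w^+)$ the \textit{coordinates of $w$ at $s$}. Let $W_s$ be the set of vectors whose coordinates at $s$ are small. It contains a basis $(e_i,e_{i+1})$, and $BW_s=W_{s+1}$. By (\ref{cf}), both coordinates at $s$ of a nonzero vector in $W_s$ have size $t^{o(1)}$.

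Call $s$ \textit{singular} if $W_s$ contains a nonzero vector $w\equiv0$. By (\ref{index}), distinct singular values differ by at least $1/2$. They form a $1$-periodic set, so they all lie in $m+\frac12\ZZ$ for some $m\in\RR$. Call $s$ \textit{generic} if $s\notin m+\frac14\ZZ$.

A \textit{partner} of a generic $s$ is a number $s'\notin s+\ZZ$ such that every vector of $W_{s'}$ is congruent to a vector of $W_s$. It suffices to check this on a basis of $\ZZ^2$ lying in $W_{s'}$. Since $s$ is not singular, a partner determines a unique \textit{transition matrix} $g$, which satisfies
$$gW_{s'}\subset W_s\quad\text{and}\quad gw\equiv w\ \text{ for all }w.$$
If $s'$ is not singular, then $g$ is invertible and $gW_{s'}=W_s$.

\begin{lem}\label{fold}
Let $s'$ be a partner of $s$ with $0<s'-s<1/2$, and set $m'=(s+s')/2$. Then $1-g$ has rank one and $m'$ is singular. The set of $r\ge0$ with $gW_{m'+r}\subset W_{m'-r}$ is a closed interval containing $0$. For $r$ in its interior, the matrix of $g$ in the coordinates at $m'+r$ and $m'-r$ has negligible diagonal entries. The symmetric statements hold if $0<s-s'<1/2$.
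\end{lem}

\begin{proof}
Use the coordinates at $m'$, and let $d=s'-s$. Apply $1-g$ to a basis of $\ZZ^2$ in $W_{s'}$. This gives two vectors that are congruent to zero and have coordinates at most $t^{d/2+o(1)}$. By (\ref{index}), $\det(1-g)=0$. Clearly $g\ne1$.

The inclusion $gW_{s'}\subset W_s$ shows that $\det g$, $g_{-+}$, $g_{+-}$, and $t^dg_{++}$ are small. Since $\operatorname{tr}g=1+\det g$, the entry $g_{--}$ is small too. Hence $(1-g)W_{m'}$ is a nonzero subset of $W_{m'}$, and $m'$ is singular. In the coordinates at $m'\pm r$, the off-diagonal entries of $g$ are unchanged, and the diagonal entries are $t^{-2r}g_{--}$ and $t^{2r}g_{++}$. The remaining claims follow.
\end{proof}

\begin{lem}\label{partners}
Modulo $\ZZ$, a generic $s$ has at most one partner, and it is $2m-s$ or $s+\frac12$.
\end{lem}

\begin{proof}
By Lemma \ref{fold}, these are the only candidates. Both are generic. If both were partners of $s$, they would be partners of each other. Their difference is not in $\frac12\ZZ$, so Lemma \ref{fold} would give a singular value in $m+\frac14+\frac12\ZZ$.
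\end{proof}

The next proposition is where the triple products enter. It is proved in Section \ref{analysis}.

\begin{prop}\label{mirror}
Every generic $s$ has $2m-s$ as a partner, and the transition matrix lies in $GL(2,\ZZ)$.
\end{prop}

\subsection{Proving Theorem \ref{thm1}}
For primitive $v\in\ZZ^2$, let $T_v(w)=w+\det(v,w)v$.

\begin{proof}[Proof of Theorem \ref{thm1}]
For $0<r<1/4$, Proposition \ref{mirror} gives a transition matrix $g_1\in GL(2,\ZZ)$ from $W_{m+r}$ to $W_{m-r}$. By uniqueness and Lemma \ref{fold}, it does not depend on $r$, and $g_1W_{m+1/4}\subset W_{m-1/4}$. The same argument at $m+\frac12$ gives $g_2\in GL(2,\ZZ)$ with $g_2W_{m+3/4}\subset W_{m+1/4}$. So $g_1g_2B$ maps $W_{m-1/4}$ into itself, and takes each vector to a congruent one. Since $m-\frac14$ is not singular, $B^{-1}=g_1g_2$.

Both $1-g_1$ and $1-g_2$ have rank one, and $\det B=-1$. So one of the $g_i$ is a power $T_v^k$, and the other is an involution $R$ of determinant $-1$. It follows that $A^{-1}$ is conjugate in $GL(2,\ZZ)$ to
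$$T_v^kRT_v^kR=T_v^kT_{Rv}^{-k}.$$
Its trace is $2+k^2\det(v,Rv)^2$, so $k$ and $\det(v,Rv)$ are nonzero. If $|\det(v,Rv)|=1$, then $N=1$ and $c=2t$, which is excluded. Lemma \ref{strings} now gives $\ba\in\cS_{2a}\cup\cS_{2b}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The matrix $B$ determines $(k_i)$, and its entries lie in $[0,t]$. So $O(n^{2C})$ knots from $\cS_{2c}$ satisfy $t^2<n^C$, which proves (1). If all $k_i\le k$, then $c\le2kN$, while $t$ grows exponentially with $N$. This proves (2).

For (3), note that when $n$ is even, $\det Th(3,n)$ is five times a square. When $n$ is odd, the string $(3,\ldots,3)$ lies in $\cS_{2c}$. For $n\ge4$ it does not lie in $\cS_{2a}\cup\cS_{2b}$, because no string in these sets is a concatenation of four or more equal strings \cite[Section 3.1]{simone}. Now apply Theorem \ref{thm1}.
\end{proof}

\section{Triple cup products}\label{products}

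Choose the sign of $B$ so that it fixes $\cF$. Let $T^\circ$ be the torus $\RR^2/\ZZ^2$ with the origin blown up to a circle, and let $Z$ be the mapping torus of $A^3$ on $T^\circ$. An eigendirection of $A$ traces out a curve $\gamma\subset\partial Z$. Let $\widehat Z$ be the Dehn filling along $\gamma$.

Let $\psi\ne1$ be a character of $\ZZ^2$ fixed by $B^3$, and extend it to $Z$ so that it is trivial on $\partial Z$. Integration over $\partial T^\circ$ identifies both $H^1(T^\circ;\CC_\psi)$ and $H^1(Z;\CC_\psi)$ with $\CC$. Let $\alpha_\psi$ be the class with integral $1$. The map $B^3$ reverses $\partial T^\circ$, and so negates $\alpha_\psi$, but it preserves the oriented class of $\gamma$. Hence $\alpha_\psi(\gamma)=0$, and $\alpha_\psi$ extends uniquely to $\widehat Z$. For $\psi_1\psi_2\psi_3=1$, set
$$\mu(\psi_1,\psi_2,\psi_3)=\langle\alpha_{\psi_1}\cup\alpha_{\psi_2}\cup\alpha_{\psi_3},[\widehat Z]\rangle.$$
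The letter $\epsilon$ will always denote a character of $\ZZ^2$ with $\epsilon^2=1$.

\begin{lem}\label{planes}
For $1\ne\psi\in\cF$, the space $H^1(M_2;\CC_{\psi^2})$ has dimension $2$. It has coordinates $(u,v)$, compatible with conjugation, with the following property. Set $\ell[1]=u(\ell)$, and $\ell[\epsilon]=v(\ell)$ for $\epsilon\ne1$. If $\psi_1\psi_2\psi_3=1$ and $\ell_i\in H^1(M_2;\CC_{\psi_i^2})$, then
$$\langle\ell_1\cup\ell_2\cup\ell_3,[M_2]\rangle=\frac43\sum_{\epsilon_1\epsilon_2\epsilon_3=1}\ell_1[\epsilon_1]\,\ell_2[\epsilon_2]\,\ell_3[\epsilon_3]\;\mu(\psi_1\epsilon_1,\psi_2\epsilon_2,\psi_3\epsilon_3).$$
\end{lem}

\begin{proof}
Let $X_j$ be the mapping torus of $A^j$ on the torus with its four $2$-torsion points blown up. By Section \ref{bundles}, $M_2$ is a Dehn filling of $X_1$. The filling slopes are transverse to the fibers and are preserved by $B$. So they lift to the eigendirection slopes on $X_3$. The corresponding filling $\widehat X_3$ maps to $M_2$ with degree $3$. Multiplication by $2$ on the fibers is a regular $4$-fold cover $\widehat X_3\to\widehat Z$.

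The pullbacks of the four classes $\alpha_{\psi\epsilon}$ form a basis of $H^1(X_3;\CC_{\psi^2})$, and they vanish on the filling slopes. The deck group of $X_3\to X_1$ fixes $\alpha_\psi$ and permutes the other three cyclically. So $H^1(M_2;\CC_{\psi^2})$ consists of the classes $u\alpha_\psi+v\sum_{\epsilon\ne1}\alpha_{\psi\epsilon}$. Now expand the product on $\widehat X_3$. A term with $\epsilon_1\epsilon_2\epsilon_3\neq1$ vanishes, since it transforms by a nontrivial character of the deck group of $\widehat X_3\to\widehat Z$.
\end{proof}

Since $\cF$ has odd order, each of its elements is a square. So the lemma applies to all nontrivial $\chi\in\cF$.

A \textit{path} is a sequence of vectors $f_i\in\ZZ^2$ with $\det(f_i,f_{i+1})=\pm1$. We refer to its vectors as \textit{vertices} and to consecutive pairs as \textit{edges}. Set
$$x_\psi(f)=\frac{1+\psi(f)}{1-\psi(f)}.$$
The increments $h_i$ in the next lemma are those of the classical cotangent cocycle; compare \cite{sczech}. Products of vectors in $\CC^3$ are taken coordinatewise, and $\one=(1,1,1)$.

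\begin{lem}\label{formula}
Let $f_0,\ldots,f_n=A^3f_0$ be a path on which no $\psi_j$ takes the value $1$. Set $x_i=(x_{\psi_1}(f_i),x_{\psi_2}(f_i),x_{\psi_3}(f_i))$ and $h_i=\det(f_i,f_{i+1})\,x_ix_{i+1}$. Up to a universal nonzero factor,
$$\mu(\psi_1,\psi_2,\psi_3)=\sum_{0\le i<j<n}\det(\one,h_i,h_j)+\frac13\sum_{0\le i<n}\det(x_i,x_{i+1},x_ix_{i+1}).$$
\end{lem}

\begin{proof}
The right side is unchanged when a vertex is negated. So we may assume that $\det(f_i,f_{i+1})=1$ for all $i$. If this changes the sign of $f_n$, we run the argument on the double cover with monodromy $A^6$, which doubles both sides.

For a vertex $f$, represent $\alpha_\psi|_{T^\circ}$ by a twisted form $\omega_f$ supported in a thin strip around the arc in direction $f$, and depending only on the transverse coordinate. With $x=x_\psi(f)$, the two ends of the strip contribute $(1+x)/2$ and $(1-x)/2$ to the boundary integral. For an edge $(f,f')$, write $\omega_{f'}-\omega_f=dk$. On the corresponding slab of $Z$, use the form $\omega_f+d(\lambda k)$, where $\lambda$ rises from $0$ to $1$ across the slab. The strips are disjoint, so locally the three forms are pulled back from a surface. Hence their product vanishes on $Z$.

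On $\partial Z$, the three forms are the differential of a map $\Phi\colon\partial Z\to\CC^3/\ZZ\one$. So $\mu$ is the integral of $d\Phi_1\wedge d\Phi_2\wedge d\Phi_3$ over the filling solid torus. That is, it is the volume enclosed by $\Phi$.

Consider one edge, and let $x=x_i$ and $y=x_{i+1}$. On each end of the slab, $4\Phi$ traces a periodic zigzag. Between the ends, it sweeps out the triangles $(z_{j-1},z_j,z_{j+1})$, where $z_j=j\one+p_j$, the sequence $p_j$ has period $4$, and
$$(p_0,p_1,p_2,p_3)=(q+x,\ q'+y,\ q-x,\ q'-y)$$
for some centers $q$ and $q'$. The differences $z_{-1}-z_0$, $z_1-z_0$, $z_1-z_2$, and $z_3-z_2$ are the values of the flat section $4k$ at the four corners of the complementary square. So the product of the first and third equals the product of the second and fourth. This equation reduces to $q'=q-xy$.

Cone from the origin, and cap off a fundamental domain at both ends. The contribution of this edge to six times the volume is then
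\begin{multline*}
\sum_{j=1}^4(-1)^{j+1}\det(z_{j-1},z_j,z_{j+1})+4\det(\one,p_0,p_1)\\
=12\det(\one,q,q')+4\det(x,y,xy)+2\det(\one,p_0,p_2)-2\det(\one,p_1,p_3).
\end{multline*}
The last two terms telescope along the path. Modulo $\CC\one$, the centers form a closed polygon with sides $-h_i$. Summing over the edges gives the formula.
\end{proof}

\section{Character analysis}\label{analysis}

In this section we prove Proposition \ref{mirror}. Assuming that it fails, we will find finitely many characters for which the equations of Proposition \ref{obstruction} converge to the following inconsistent system.

\begin{lem}\label{ramsey}
The triangles of the complete graph on $63$ vertices can be labeled $u$ or $v$ so that the following is impossible. Each edge carries a nonzero vector $(u,v)\in\CC^2$, each triangle labeled $u$ satisfies $u_1u_2u_3=0$, and each triangle labeled $v$ satisfies $v_1v_2v_3=0$.
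\end{lem}

\begin{proof}
Color each edge by a nonvanishing coordinate. We need labels for which every coloring has a monochromatic triangle labeled with its own color. Any six vertices span a monochromatic triangle, so each coloring has at least $\binom{63}3/20>1985$ of them. There are $2^{1953}$ colorings. So random labels fail with probability less than $2^{1953-1985}$.
\end{proof}

\subsection{Three cases}
We use the path $(e_i)$ with one modification. By (\ref{index}), a singular $W_s$ contains at most one vertex $e_j\equiv0$. Replace such a vertex by $e_{j-1}+e_j,\ldots,e_{j-1}+(k_{j+1}-1)e_j$, and do so periodically. One period of the new path has at most $3c$ vertices, none congruent to zero.

\begin{lem}\label{cases}
If Proposition \ref{mirror} fails, then there is a generic $s$ for which one of the following holds.
\begin{itemize}
\item[(0)] There are a small $Q\ge c+2$ and a number $z=t^{s+o(1)}$ with the following property. No edge outside $\bigcup_{j\in\ZZ}W_{s+j}$ has both vertices congruent to vectors $w$ with $z|w^-|,\,|w^+|/z\le Q^{O(1)}$.
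\item[($+$)] $s$ has a partner $s'$, and in the coordinates at $s'$ and $s$, the off-diagonal entries of $g$ are negligible.
\item[($-$)] $s$ has a partner $s'$, the diagonal entries of $g$ in these coordinates are negligible, and $g\notin GL(2,\ZZ)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $s$ for which the proposition fails. If $s$ has no partner, we are in Case (0). If its partner is $2m-s$, move $s$ slightly toward the nearest point of $m+\frac12\ZZ$. By Lemma \ref{fold}, we are then in Case ($-$).

Suppose the partner is $s+\frac12$, and write $g$ in the coordinates at $s+\frac12$ and $s$. If $g_{-+}$ is negligible, then increasing $s$ slightly gives Case ($+$). If $g_{--}$ were negligible, then $s+\frac12-r$ would be a partner of $s+r$ for all sufficiently small $r>0$. By Lemma \ref{partners}, this contradicts the genericity of $s$.

In the remaining case, there is a small $Q\ge c+2$ that bounds the entries of $g$, its common denominator as a rational matrix, $|g_{--}|^{-1}$, and $|g_{-+}|^{-1}$. Let $w\in W_{s+1/2}$ be a vertex. If a coordinate of $w$ exceeds $Q^3$, then the other is less than $Q^{-3}$, and so $t^s|(gw)^-|\ge1$. Otherwise, (\ref{cf}) gives $t^s|(gw)^-|\ge Q^{-8}$. Choose $z$ so that $z/t^s$ is small but exceeds every fixed power of $Q$. Then we are in Case (0).
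\end{proof}

In Case (0), set $D=\ZZ^2$ and $n_0=1$, and ignore all later references to $g$ and $s'$. In Cases ($\pm$), we may exchange $s$ and $s'$, so we assume that either $g\in GL(2,\ZZ)$ or $g\ZZ^2\not\subset\ZZ^2$. Set $D=\ZZ^2+g\ZZ^2$ and $z=t^s$. Choose a small integer $n_0>0$ with $n_0D\subset\ZZ^2$ and $n_0(g-1)\ZZ^2\subset\Lambda$. Choose a small $Q$ that exceeds $c+2$, $n_0$, and $|\det g|^{\pm1}$.

Given $\chi_1,\ldots,\chi_{63}\in\cF$, define characters of $D$ by
$$\psi_{ab}(w)=(\chi_a\bar\chi_b)(n_0w).$$
Their restrictions to $\ZZ^2$ lie in $\cF$, and $\psi_{ab}(gw)=\psi_{ab}(w)$ for $w\in\ZZ^2$.

\subsection{Prescribing poles}
Let $\eta>0$ be a sufficiently small absolute constant, and set $\delta=Q^{-100/\eta}$. Then $\delta\to0$, and $\delta^{-1}$ is small. Write $X\lesssim X'$ for $X\le\delta^{-O(\eta)}X'$.

We use a bounded number of \textit{sites} $r=1,2,\ldots$, with scales and norms
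$$z_r=z\delta^{-10r},\qquad\|w\|_r=\max\bigl(z_r|w^-|,\ |w^+|/z_r\bigr).$$
Nonzero vectors of $D$ satisfy $|w^-w^+|\ge Q^{-3}$. So in a sum $w=\sum w_r$ with $w_r\in D$ and $\|w_r\|_r\le\delta^{-4}$, the first nonzero term dominates $w^-$, and the last dominates $w^+$. Since $s$ is not singular, we obtain two facts.
\begin{itemize}
\item[(I)] If $\|w_r\|_r\le\delta^{-4}$ for all $r$ and $w\equiv0$, then every $w_r$ is zero.
\item[(II)] If $\|w_r\|_r\le\delta^{-2}$ for all $r$ and two of the $w_r$ are nonzero, then $|w^-w^+|\ge\delta^{-5}$.
\end{itemize}

Assign to each site $r$ a pair $a<b$, a character $\tau_r$ of $D$ of order at most $Q^3$, and a real constant $j_r\neq0$. We say that the site \textit{belongs} to that pair.

\begin{lem}\label{characters}
The $\chi_a$ can be chosen so that the following hold for all $a<b$ and all $\epsilon$, where $x=x_{\psi_{ab}\epsilon}$.
\begin{enumerate}
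\item If $r$ belongs to $(a,b)$, then $\psi_{ab}=\tau_re^{-2\xi_r}$. Here $\xi_r(w)=i\delta(y^-z_rw^-+y^+w^+/z_r)$ for some real $y^-=1+O(\delta^\eta)$ and $y^+=-1/j_r+O(\delta^\eta)$.
\item Every vertex satisfies $|x(w)|\lesssim\delta^{-1}$.
\item Every vertex in $W_s$ satisfies $|x(w)|\lesssim1+\sum_r(\delta\|w\|_r)^{-1}$, where $r$ runs over the sites belonging to $(a,b)$. The same holds in $W_{s'}$, with $\|gw\|_r$ in place of $\|w\|_r$.
\item Every edge outside the $B$-translates of $W_s$ and $W_{s'}$ has a vertex with $|x(w)|\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth bump function of radius $\delta^\eta$ in $(y^-,y^+)$. Push it forward to the character torus of $D$ by the formula in (1), and scale the resulting function $b_r$ to have mean $1$. Its Fourier coefficient at $w\in D$ has modulus at most $1$, and is $O((\delta^{1+\eta}\|w\|_r)^{-p})$ for every $p$. Choose $(\chi_a)\in\cF^{63}$ at random, with weight $\prod_rb_r(\psi_{a_rb_r})$, where $(a_r,b_r)$ is the pair of $r$.

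Expand the weight in a Fourier series indexed by tuples $(w_r)$. The terms with some $\|w_r\|_r>\delta^{-1-2\eta}$ contribute $O(\delta^{10})$ in total. By (I), only the constant term among the others survives averaging over $\cF^{63}$. So the weight has mean $1+O(\delta^{10})$, and (1) holds on its support.

Fix a pair $(a,b)$ and a vertex $w$. Call an integer $k\geq1$ \textit{resonant} if
$$n_0\Bigl(kw-\sum w_r\Bigr)\in\Lambda\quad\text{for some }w_r\in D\text{ with }\|w_r\|_r\le\delta^{-1-2\eta},$$
where the sum is over the sites belonging to $(a,b)$. If $k$ is not resonant, then the expected value of $\psi_{ab}(w)^k$ is $O(\delta^{10})$. Indeed, averaging over the $\chi_d$ with $d\ne a,b$, and using (I), removes every term that involves another site.

We use the following consequence of the positivity of the Fej\'er kernel. For a random variable $\zeta$ on the unit circle and $L\ge1$,
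$$\mathbb P\bigl(|\zeta-1|\le1/L\bigr)=O\Bigl(\frac1L\sum_{0\le k\le L}|\mathbb E\,\zeta^k|\Bigr).$$
We apply this to $\zeta=\psi_{ab}(w)^2$, noting that $|x(w)|\le4/|\zeta-1|$ for every $\epsilon$.

If no $k\le2\delta^{-\eta}$ is resonant, take $L=\delta^{-\eta}$. Then $|x(w)|\lesssim1$, except with probability $O(\delta^\eta)$.

Otherwise, call $w$ resonant. Take a resonant $k_0\le2\delta^{-\eta}$ with vectors $w_r$, and let $\nu=\max\|w_r\|_r$. Since $w\not\equiv0$, we have $\nu\ge Q^{-2}$. If $k\le\delta^{-2}$ is resonant with vectors $w_r'$, then (I) gives $kw_r=k_0w_r'$. So $k\le2\delta^{-1-3\eta}/\nu$. Taking $L=\delta^{-\eta}(1+\delta^{-1-3\eta}/\nu)$, we find that
$$|x(w)|\lesssim1+(\delta\nu)^{-1},$$
except with probability $O(\delta^\eta)$.

There are $O(Q)$ vertices per period, and $\delta^\eta=Q^{-100}$. So some choice of the $\chi_a$ satisfies all of these bounds. This gives (2). For a resonant vertex $w\in W_s$, we have $k_0w=\sum w_r$, and (II) and (\ref{cf}) show that only one $w_r$ is nonzero. Thus $\nu\ge\|w\|_r$ for that site. The same argument applies to $gw$ for $w\in W_{s'}$, and (3) follows. Finally, Lemmas \ref{partners} and \ref{cases} show that an edge as in (4) has a nonresonant vertex.
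\end{proof}

\subsection{The limiting equations}
The \textit{core} $I_r$ of a site is the interval of vertices $w\in W_s$ with $\|w\|_r\le\delta^{-1/2}$. Define the core $I_r'\subset W_{s'}$ by $\|gw\|_r\le\delta^{-1/2}$, omitting the negligible entries of $g$. The cores are disjoint. The $I_r'$ occur in the same order as the $I_r$ in Case ($+$), and in the opposite order in Case ($-$).

Let $r$ belong to $(a,b)$, and let $\psi=\psi_{ab}\epsilon$. As characters of $\ZZ^2$,
$$\psi=(\tau_r\epsilon)\,e^{-2\xi_r}=((\tau_r\circ g)\epsilon)\,e^{-2\xi_r\circ g}.$$
Call $I_r$ \textit{active} for $\psi$ if the finite-order factor in the first expression is trivial. Define activity of $I_r'$ using the second expression. On an inactive core, each edge has a vertex where this factor is not $1$, and there $|x_\psi|\lesssim1$. Together with Lemma \ref{characters}, this gives
\begin{equation}\label{off}
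|x_\psi(f)x_\psi(f')|\lesssim\delta^{-1}\quad\text{for every edge $(f,f')$ that is not in an active core.}
\end{equation}

On an active $I_r$, we have $x_\psi=\coth\xi_r=1/\xi_r+O(\delta^{1/2})$. Let $f$ and $f'$ be its first and last vertices. The leading terms telescope:
$$\sum_i\frac{\det(f_i,f_{i+1})}{\xi_r(f_i)\xi_r(f_{i+1})}=\frac{\det(f,f')}{\xi_r(f)\xi_r(f')}.$$
In the norm $\|\cdot\|_r$, the directions of $f$ and $f'$ are within $\delta^{1-O(\eta)}$ of the two eigendirections. Therefore
\begin{equation}\label{jump}
\sum_{I_r}\det(f_i,f_{i+1})x_\psi(f_i)x_\psi(f_{i+1})=\delta^{-2}\bigl(j_r+O(\delta^\eta)\bigr).
\end{equation}
On an active $I'_r$, the sum is the same, multiplied by $\pm1/\det g$. Inverting $\psi$ does not change these sums.

We now specify the data at the sites. For a triangle $a<b<d$, a \textit{packet} of type $(\tau,\tau',\kappa)$ consists of four consecutive sites with the following data.
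$$\begin{array}{c|cccc}
\text{pair}&(a,b)&(b,d)&(a,b)&(b,d)\\\hline
\tau_r&\tau&\tau'&\tau&\tau'\\
j_r&1&\kappa&-1&-\kappa
\end{array}$$
Each triangle will receive one or two packets.

Let $\ell_1,\ell_2,\ell_3$ be the classes of Proposition \ref{obstruction} for $\psi_{ab}^2,\psi_{bd}^2,\psi_{da}^2$. Scale each class by a positive number so that $|u|^2+|v|^2=1$, and pass to the limits $(u_i,v_i)$ of its coordinates. For characters $\theta,\theta'$ of $\ZZ^2$, define a monomial in these limits by
$$\mathfrak m(\theta,\theta')=\begin{cases}\ell_1[\theta]\,\ell_2[\theta']\,\ell_3[\theta\theta']&\text{if }\theta^2=\theta'^2=1,\\0&\text{otherwise.}\end{cases}$$

\begin{lem}\label{limit}
Suppose that $1/\det g$ is bounded, or that no $I_r'$ is ever active. Then for each triangle,
$$\sum\kappa\Bigl(\mathfrak m(\tau|_{\ZZ^2},\tau'|_{\ZZ^2})\pm\lim\frac{\mathfrak m(\tau\circ g,\tau'\circ g)}{(\det g)^2}\Bigr)=0,$$
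where the sum is over its packets. The sign is that of the case, and the second term is absent in Case (0).
\end{lem}

\begin{proof}
We apply Lemma \ref{formula} to $\psi_{ab}\epsilon_1$, $\psi_{bd}\epsilon_2$, and $\psi_{da}\epsilon_3$, along six periods of our path. Translating by $B^k$ replaces each $\epsilon_i$ by $\epsilon_i\circ B^k$ and multiplies the increments by $(-1)^k$. So the estimates above apply to every period.

A monomial of $\det(x,y,xy)$ has the form $x_1y_2x_3y_3$, up to permuting the indices. If the edge is not in an active core for the third character, then this is $\lesssim\delta^{-3}$ by (\ref{off}) and Lemma \ref{characters}(2). If it is, then $|x_1|,|y_2|\lesssim1$ by Lemma \ref{characters}(3), and the same bound holds. So the second sum in Lemma \ref{formula} is $\lesssim\delta^{-3}$.

The first sum is the cyclic sum, over the three pairs of coordinates $h,h'$, of
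$$\langle h,h'\rangle=\sum_{i<j}(h_ih_j'-h_jh_i').$$
By (\ref{off}), the edges outside active cores contribute $\lesssim\delta^{-3}$. Different pairs have disjoint cores, so what remains depends only on the totals (\ref{jump}) and their order.

A packet of another triangle involves at most one of our three pairs. Its two totals cancel, so it contributes $o(\delta^{-4})$. A packet of our triangle contributes $(2\kappa+o(1))\delta^{-4}$ on its cores $I_r$ when both characters are active, and $o(\delta^{-4})$ otherwise. On the cores $I_r'$, the contribution is multiplied by $\pm(\det g)^{-2}$, the sign recording the order of the cores.

In each period, both characters are active on the $I_r$ for exactly one choice of $(\epsilon_1,\epsilon_2)$ if $\tau$ and $\tau'$ have order at most $2$ on $\ZZ^2$, and for no choice otherwise. The same holds for the $I_r'$, with $\tau\circ g$ and $\tau'\circ g$. Finally, $\mathfrak m$ is invariant under $GL(2,\ZZ)$. By Lemma \ref{planes}, $\delta^4\langle\ell_1\cup\ell_2\cup\ell_3,[M_2]\rangle$ therefore tends to a fixed nonzero multiple of the stated sum. This product is zero by Proposition \ref{obstruction}.
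\end{proof}

\begin{proof}[Proof of Proposition \ref{mirror}]
By Lemma \ref{ramsey}, it suffices to find packets that impose $u_1u_2u_3=0$, and packets that impose $v_1v_2v_3=0$. Reversing a pair only conjugates $(u,v)$, so orientations do not matter. Let $\epsilon$ and $\epsilon'$ denote distinct nontrivial characters of order $2$. Then
$$\mathfrak m(1,1)=u_1u_2u_3,\qquad\mathfrak m(\epsilon,\epsilon')=v_1v_2v_3,\qquad\mathfrak m(\epsilon,\epsilon)=v_1v_2u_3.$$

\textit{Suppose $D=\ZZ^2$.} Then we are in Case (0), or in Case ($+$) with $g\in GL(2,\ZZ)$. A packet contributes $\kappa\mathfrak m(\tau,\tau')$ or twice this. So both equations can be imposed.

\textit{Suppose $D/\ZZ^2$ has exponent greater than $2$.} Then every character of $\ZZ^2$ of order at most $2$ has an extension $\tau$ to $D$ with $\tau^2\ne1$. This forces $(\tau\circ g)^2\ne1$. If we use only such extensions, then no $I_r'$ is active, and again both equations can be imposed.

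\textit{Suppose $D/\ZZ^2$ has exponent $2$.} Then $|\det g|\ge1/4$. There is a character $\tau_0$ of $D$ of order $4$ whose restriction $\epsilon$ to $\ZZ^2$ has order $2$. A packet with $\tau=\tau_0$ has no second term. Taking $\tau'$ to extend $\epsilon'$ gives $v_1v_2v_3$, and taking $\tau'=\tau_0$ gives any nonzero real multiple of $v_1v_2u_3$. Now let $\tau=\tau'$ be a nontrivial character of $D/\ZZ^2$. This gives $u_1u_2u_3$ plus a real multiple of $v_1v_2u_3$. If that multiple is nonzero, we cancel it with a second packet.

In every case we reach a contradiction.
\end{proof}

\section{Monodromies of slice knots}\label{monodromy}

In this section we prove Theorem \ref{pairing}. We first compress the fiber, using duality and Maskit's planarity theorem as in \cite{cg}, with a series of subgroups in the spirit of Harvey's torsion-free derived series \cite{harvey}. We then use $L^2$-cohomology to fit the universal covers of the remaining pieces together into Riemann spheres. We refer to \cite{luck} for von Neumann dimension, Fuglede--Kadison determinants, and L\"uck's approximation theorem. The last of these says that the von Neumann rank of a matrix over $\ZZ G$ is the limit of its normalized ranks along a residual chain of finite quotients of $G$. All $L^2$-cohomology is reduced.

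\subsection{Compressing the fiber}
Let $V$ be the exterior of a slice disk, and let $\Gamma_0$ be the fundamental group of its infinite cyclic cover. Define characteristic subgroups by
$$\Gamma_{k+1}=\ker(\Gamma_k\to A_k/2A_k),\qquad A_k=H_1(\Gamma_k)/\text{torsion},$$
and let $V^k$ be the corresponding covers. Since $V$ is a homology circle, $H_*(V^0;\ZZ/2)$ is finite. This property passes to regular covers whose degree is a power of $2$. By induction, each $\Gamma_k$ has finite index and $H_*(V^k;\ZZ/2)$ is finite. Each $V^k$ is an infinite cyclic cover of a compact manifold, so its rational homology is finite-dimensional as well.

Let $G=\Gamma_0/\bigcap\Gamma_k$, and let $G_k$ be the image of $\Gamma_k$. The meridian acts on $G$, compatibly with $\varphi$. For a space $X$ mapping to $K(G,1)$, write $X^k$ and $\widetilde X$ for the induced covers with groups $G/G_k$ and $G$. These may be disconnected.

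The image of $\Gamma_{k+j}$ in $A_k$ lies in $2^jA_k$. So the map from $\Gamma_k$ to the $2$-adic completion $\widehat A_k$ factors through $G_k$. Since $\widehat A_k$ is torsion-free, so is $G$.

The image of $H_1(\Sigma^k)$ in $A_k$ is a submodule of a finitely generated module over the Laurent polynomial ring, and it is finitely generated as an abelian group. By the Artin--Rees lemma, it injects into $\widehat A_k$. Hence the maps from $H_1(\Sigma^k;\QQ)$ to $H_1(V^k;\QQ)$ and to $H_1(G_k;\QQ)$ have the same kernel. By Milnor duality \cite{milnor}, this kernel is Lagrangian.

It follows that the components of $\widetilde\Sigma$ are planar. Indeed, two loops with nonzero intersection number would project, for large $k$, to two loops in this kernel with the same intersection number. By Maskit's theorem \cite{maskit1}, the kernel of $\pi_1\Sigma\to G$ is normally generated by powers of finitely many disjoint simple loops. As $G$ is torsion-free, it is normally generated by the loops themselves. So it is the kernel associated to a compression body $H_0$, and $\varphi$ extends over $H_0$.

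Let $S$ be the inner boundary of $H_0$, with spheres filled in. The fundamental groups of its components inject into $G$. By symplectic reduction,
\begin{equation}\label{lag}
\text{the image of $H^1(G_k;\QQ)$ in $H^1(S^k;\QQ)$ is Lagrangian.}
\end{equation}

Put $\varphi$ in Nielsen--Thurston form on the components of $S$ of genus at least $2$. Let $P$ be the disjoint union of the resulting pieces, viewed as punctured surfaces. Obtain $H$ from $H_0$ by attaching $2$-handles along the reducing curves. To prove Theorem \ref{pairing}, it remains to construct $\iota$ on the pseudo-Anosov pieces of $P$.

\subsection{A Lagrangian of functions}
Give $P$ a conformal structure of finite type in which $\varphi$ is conformal on the periodic pieces and is an affine Teichm\"uller map on the others. The cover $\widetilde P$ is a disjoint union of disks. Let $\cE$ be the space of closed real $L^2$ $1$-forms on $\widetilde P$, with the pairing $\int\omega\wedge\omega'$. Its radical $\cE_0$ is the closure of the differentials of compactly supported functions. The quotient $\cH=\cE/\cE_0$ has $G$-dimension $-\chi(S)$.

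\begin{lem}\label{markov}
There is a vector space $\cA$ of functions on $\widetilde P$, closed under composition with Lipschitz maps $\RR^2\to\RR$, such that the closure $L$ of $d\cA$ in $\cE$ equals its own annihilator. Moreover, $L$ is invariant under $G$ and the lifts of $\varphi$.
\end{lem}

\begin{proof}
Realize $S$ as a subcomplex of a simplicial $K(G,1)$. We have $[S]=[\Sigma]=0$ in $H_2(G;\QQ)$, so $[S]$ vanishes rationally in a finite subcomplex $X$. For any finite $X'\supset X$, the image of $H^1(X'^k;\QQ)$ in $H^1(S^k;\QQ)$ is isotropic, and so equals the Lagrangian (\ref{lag}). By approximation, the closure $L_S$ of the image of $H^1_{(2)}(\widetilde X')$ in $H^1_{(2)}(\widetilde S)$ has half the dimension. It is also isotropic. So $L_S$ is Lagrangian and independent of $X'$, and hence is $\varphi$-invariant.

For each $X'$, take the closure of the space of $\ell^2$-cocycles on $\widetilde X$ that are restricted from $\widetilde X'$. Let $E$ be the intersection of these spaces. By continuity of dimension, the image of $E$ is still dense in $L_S$. Each loop in $\widetilde X$ bounds in some $\widetilde X'$. So each element of $E$ is the coboundary of a function.

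The reducing annuli lift to strips, whose $L^2$-cohomology vanishes. So on a submodule of $E$ of arbitrarily small codimension, we can subtract coboundaries of $\ell^2$-functions to make the cocycles vanish on these strips. Let $\cA_0$ consist of the continuous functions on $\widetilde X$ that are constant on each strip, and whose Lipschitz constants on the simplices are square-summable. We have shown that the classes of $d\cA_0$ are dense in $L_S$.

Restrict these functions to $\widetilde P$, extending them as constants over the cusps. Let $\cA$ consist of the locally Lipschitz functions that agree with such a restriction outside a compact set. It is closed under Lipschitz maps, and $L$ is isotropic.

Let $\mathcal C$ be the space of closed $L^2$-forms on $\widetilde S$ that vanish on the strips. It maps to both $\cH$ and $H^1_{(2)}(\widetilde S)$, preserving the pairings, and its image in the second space is dense. So a form in $\mathcal C$ that is trivial in $\cH$ is trivial in $H^1_{(2)}(\widetilde S)$. Therefore $\dim L/\cE_0\ge\dim L_S=-\chi(S)/2$, and $L$ is Lagrangian. By maximality, $L$ is the closure of $\cE_0+\{\omega\in\mathcal C\mid[\omega]\in L_S\}$. This proves the invariance.
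\end{proof}

\subsection{Uniformization}

\begin{definition}
A \textit{block} is a union $b$ of disks of $\widetilde P$ that admits an injective holomorphic map $F\colon b\to\widehat\CC$ with two properties. Its image has full measure. For every smooth $u\colon\widehat\CC\to\RR$, the form $d(u\circ F)$, extended by zero, lies in $L$.
\end{definition}

\begin{lem}\label{blocks}
Each disk lies in exactly one block, and $F$ is unique up to M\"obius transformations. The restriction of $L$ to a block is the closure of the forms $d(u\circ F)$. A quasiconformal homeomorphism of $\widetilde P$ that preserves $L$ permutes the blocks, and acts on them by quasiconformal homeomorphisms of $\widehat\CC$.
\end{lem}

\begin{proof}
For $\omega\in L\otimes\CC$, isotropy gives $\|\omega^{1,0}\|=\|\omega^{0,1}\|$. So $L\otimes\CC$ contains no nonzero holomorphic form, and the map $\omega\mapsto\omega^{0,1}$ has closed range. This map is onto the $L^2$-forms of type $(0,1)$. Indeed, the conjugate of a form orthogonal to the range is holomorphic and annihilates $L$, so it lies in $L\otimes\CC$ and vanishes.

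\textit{Existence.} Fix a point $p$, a local coordinate $\zeta$ at $p$, and a cutoff function $\lambda$ equal to $1$ near $p$. Choose $\omega\in L\otimes\CC$ such that $d(\lambda/\zeta)+\omega$ is holomorphic away from $p$. Choose $f_n\in\cA\otimes\CC$ with $df_n\to\omega$, and subtract constants so that $f_n$ converges on the disk containing $p$. After passing to a subsequence, on each disk $f_n$ either converges or tends to $\infty$ almost everywhere. Let $F\colon\widetilde P\to\widehat\CC$ be the limit of $F_n=f_n+\lambda/\zeta$. It is holomorphic. After a compactly supported correction that tends to zero, we may assume that $F_n=F$ near $p$.

Let $u$ be smooth on $\widehat\CC$. Then $u\circ F_n$ differs from $u\circ f_n\in\cA$ by a compactly supported function of finite energy. By dominated convergence, $d(u\circ F_n)\to d(u\circ F)$ in $L^2$. So $d(u\circ F)\in L$.

Let $\nu(w)$ be the number of preimages of $w$ under $F$. Isotropy gives
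$$0=\int_{\widetilde P}d(u\circ F)\wedge d(u'\circ F)=\int_{\widehat\CC}\nu\,du\wedge du'$$
for all smooth $u$ and $u'$. So $\nu$ is constant almost everywhere. Near $p$, the map $F$ covers a neighborhood of $\infty$ once. Away from $p$, it has finite Euclidean area. Hence $\nu=1$ almost everywhere. Since nonconstant holomorphic maps are open, the disks on which $F$ is nonconstant form a block $b$.

The restriction to $b$ of any form in $L$ annihilates every $d(u\circ F)$. It is therefore the pullback of a closed $L^2$-form on $\widehat\CC$, which is a limit of forms $du$.

\textit{Uniqueness.} Let $(b,F)$ and $(b',F')$ be blocks containing $p$. Normalize both maps to be $1/\zeta+O(\zeta)$ at $p$. Away from $p$, each power of $F$ agrees with a smooth function on $\widehat\CC$ composed with $F$, and likewise for $F'$. So $dF-dF'$ is a holomorphic form in $L\otimes\CC$, and it vanishes. Thus $b=b'$, and $F-F'$ is locally constant and zero near $p$. The same argument gives $d(F^2-F'^2)=0$. Hence $F=F'$.

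\textit{Invariance.} Let $\phi$ be quasiconformal and preserve $L$, and let $(b,F)$ be a block. By the measurable Riemann mapping theorem, there is a quasiconformal homeomorphism $h$ of $\widehat\CC$ such that $h\circ F\circ\phi^{-1}$ is holomorphic on $\phi(b)$. Quasiconformal maps preserve null sets and functions of finite energy. So this map makes $\phi(b)$ a block.
\end{proof}

In particular, the stabilizer in $G$ of a block acts on $\widehat\CC$ by M\"obius transformations.

\subsection{Pairing the pseudo-Anosov pieces}
Choose a power $\phi$ of $\varphi$ that preserves every piece. Consider a block that contains a disk lying over a pseudo-Anosov piece. Among its disks, choose one whose piece $P_0$ has the largest stretch factor. Let $\Omega\subset\widehat\CC$ be the image of that disk, and let $\pi\cong\pi_1P_0$ be its stabilizer in $G$. Then $\pi$ is a finitely generated Kleinian group, and $\Omega$ is a simply connected invariant component.

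A lift of $\phi$ that preserves the disk gives a quasiconformal homeomorphism $h$ of $\widehat\CC$ normalizing $\pi$. Accidental parabolics would determine a $\phi$-invariant multicurve in $P_0$, so there are none. By the theory of Bers and Maskit \cite{bers1,maskit2}, either $\pi$ is quasi-Fuchsian, or it is totally degenerate, meaning that $\Omega$ is its whole domain of discontinuity.

\begin{lem}\label{nondeg}
The group $\pi$ is not totally degenerate.
\end{lem}

\begin{proof}
Suppose it is. Then $\Omega$ is dense, so each disk over $P_0$ is a block by itself. By Lemma \ref{blocks}, $L$ restricts to a Lagrangian $L_0$ in the part $\cH_0$ of $\cH$ lying over $P_0$. Let $R$ be a rose onto which $P_0$ deformation retracts. Restriction $\cH_0\to\cH_R=H^1_{(2)}(\widetilde R)$ is a weak isomorphism, that is, it is injective with dense image. Let $L_R$ be the closure of the image of $L_0$. It is also the closure of the image of $L_S$. We make two observations about the action of $\phi$ on $L_R$.

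\textit{First, its Fuglede--Kadison determinant is $1$.} The image of $H^1(X^k;\QQ)$ in $H^1(R^k;\QQ)$ is a $\phi$-invariant rational subspace, so $\phi$ has determinant $\pm1$ on it. These subspaces are defined by fixed matrices over $\ZZ G$. By approximation, the projections onto them converge to the projection onto $L_R$, in joint distribution with all such matrices. Since $\phi$ and $\phi^{-1}$ are uniformly bounded, the normalized determinants converge.

\textit{Second, after possibly replacing $\phi$ by $\phi^{-1}$, a dense set of vectors have bounded forward orbits.} The degenerate end of $\mathbb H^3/\pi$ has an ending lamination \cite{bonahon2}. It is $\phi$-invariant, so it is one of the two invariant laminations of $\phi$, and its length in $\mathbb H^3/\pi$ is zero. Precompose the inclusion of $\pi$ with $\phi^n$, choosing the direction in which the length of the other lamination decreases. Both lengths are then bounded. By Thurston's double limit theorem, in its form for bounded lengths of two binding laminations \cite[Section 6]{thurston}, these representations are bounded up to conjugacy. So there are points $p_n\in\mathbb H^3$ such that $d(p_n,\phi^n(a)p_n)$ is bounded for each generator $a$ of $\pi$.

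Use the ball model with origin $o$. The translates of a small disk in $\Omega$ are disjoint. Adding up their visual measures gives
$$\sum_{\gamma\in\pi}e^{-2d(o,\gamma p)}=O(1),$$
uniformly in $p\in\mathbb H^3$. Let $u$ be smooth on the closed ball, and fix $w\in\Omega$. The class of $d(u\circ F)$ in $\cH_R$ is the coboundary of $\gamma\mapsto u(\gamma w)$. This function differs from $f_n(\gamma)=u(\gamma p_n)$ by an $\ell^2$-function, because $|\gamma w-\gamma p_n|^2\le4|\gamma'(w)||\gamma'(p_n)|$ and both derivatives are square-summable. So the squared norm of the $n$th iterate of the class is at most
$$\sum_{\gamma,a}|u(\gamma\phi^n(a)p_n)-u(\gamma p_n)|^2=O\Bigl(\sum_\gamma e^{-2d(o,\gamma p_n)}\Bigr)=O(1).$$
These classes and their $G$-translates span a dense subspace of $L_R$.

Say that $\phi$ has \textit{zero exponents} on a module if the spectral distribution of $\frac1n\log|\phi^n|$ converges to the point mass at $0$. These distributions have uniformly bounded support. On $L_R$, the second observation shows that, for each $\ep>0$, the spectral projection of $|\phi^n|$ for $(e^{\ep n},\infty)$ tends strongly to zero. So its trace tends to zero. By the first observation, the distributions have mean zero. Hence $\phi$ has zero exponents on $L_R$.

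This property is preserved by weak isomorphisms, since these are bounded below off submodules of arbitrarily small dimension. It is also preserved by duality. So it passes from $L_R$ to $L_0$, then to $\cH_0/L_0$, and then to $\cH_R/L_R$. It also holds on the closure of the coboundaries, which is weakly isomorphic to $\ell^2G$.

Let $T$ be the operator over $G\rtimes\ZZ$ given by the action of $\phi$ on the $1$-cochains of $\widetilde R$, that is, the Fox Jacobian times the stable letter. We have found an invariant filtration with zero exponents on each quotient. Brown's inequality \cite{brown} states that
$$\int\log^+|z|\,d\mu_T\le\frac1n\operatorname{tr}\log^+|T^n|,$$
where $\mu_T$ is the Brown measure. Applying it to each quotient shows that $\mu_T$ is supported in the closed unit disk. This measure is rotation invariant, since we may multiply the stable letter by a scalar of modulus one. So $\log\det(1-T)=0$.

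Up to sign, $\log\det(1-T)$ is the $L^2$-torsion of the mapping torus of $\phi|_{P_0}$ \cite[Section 7.4]{luck}. By L\"uck and Schick \cite{ls}, its absolute value is the hyperbolic volume divided by $6\pi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairing}]
By Lemma \ref{nondeg}, $\pi$ is quasi-Fuchsian. Let $\Omega'$ be its second component. The other disks of the block fill $\Omega'$ up to a null set. By our choice of $P_0$, the dilatation of $h$ on $\Omega'$ is at most its dilatation on $\Omega$. But $h$ induces on $\Omega'/\pi$ the mirror image of the mapping class $\phi|_{P_0}$. No quasiconformal map in a pseudo-Anosov class has smaller dilatation than the affine representative \cite{bers2}. By Teichm\"uller's uniqueness theorem, $h$ is therefore a Teichm\"uller map on $\Omega'$, for some $\pi$-invariant quadratic differential $q$.

Let $U\subset\Omega'$ be a disk of the block. Since $h$ is not conformal on $U$, this disk lies over a pseudo-Anosov piece, and it carries the lifted quadratic differential $q_U$ of that piece. Comparing Beltrami coefficients shows that $q/q_U$ is positive, and hence constant. So the two flat metrics on $U$ agree up to scale.

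From a regular point of $U$, only countably many straight rays leave $U$ in finite time, namely those aimed at punctures. Suppose $U\ne\Omega'$. The complement of $U$ in $\widehat\CC$ is a nondegenerate continuum. So in a flat chart around a boundary point of $U$, uncountably many rays from a suitable point would leave $U$. This is impossible, so $U=\Omega'$.

Thus every block containing a pseudo-Anosov disk consists of exactly two such disks. They are the two sides of a quasicircle, and they have the same stabilizer. Exchanging the sides defines an orientation-reversing mapping class of order $2$ on the union of the pseudo-Anosov pieces. It commutes with $\varphi$, because $\varphi$ permutes the blocks and acts on them by homeomorphisms of the sphere. By the uniqueness of pseudo-Anosov representatives, it is realized by an involution $\iota$ that commutes with $\varphi$. This involution extends over the punctures.
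\end{proof}

\section{Appendix}\label{appendix}

\begin{lem}\label{roots}
Let $K$ be a knot that is the closure of a 3-braid $\beta$ of exponent sum zero. Then there is no root of unity $\zeta$ with $\Delta_K(\zeta)=\Delta_K(-\zeta)=0$.
\end{lem}

\begin{proof}
Otherwise, $\Delta_K$ has a root $\zeta$ such that $-\zeta$ has even order $n$. After Galois conjugation, $-\zeta=e^{2\pi i/n}$. Since $\Delta_K(1)=\pm1$, the order of $\zeta$ is neither $1$ nor a prime power. So $n\ge8$.

Let $\Psi$ be the reduced Burau representation. Up to units, $(1+z+z^2)\Delta_K(z)=\det(1-\Psi(\beta))$. Also $\det\Psi(\beta)=1$. So $\Psi(\beta)$ has trace $2$ at $z=\zeta$.

Scale $\Psi$ at $\zeta$ to have determinant $1$. Then $\sigma_1\sigma_2\sigma_1$, $\sigma_1\sigma_2$, and $\sigma_1$ have traces $0$, $\pm1$, and $\pm2\cos(\pi/n)$. So the projective representation is conjugate to the quotient map onto the cocompact Fuchsian triangle group of type $(2,3,n)$. This group has no parabolic elements, so $\beta$ is trivial in it. As $n$ is even, the map from the braid group to the symmetric group factors through the triangle group. Hence $\beta$ is a pure braid, a contradiction.
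\end{proof}

\begin{lem}\label{strings}
Suppose that the braid defining $K_{\ba}$ maps to $T_v^kT_{v'}^{-k}$, where $k\ne0$ and $|\det(v,v')|\ge2$. Then $\ba\in\cS_{2a}\cup\cS_{2b}$. Matrices of this form are closed under inversion and under conjugation in $GL(2,\ZZ)$.
\end{lem}

\begin{proof}
The last sentence is clear. We may assume that $\det(v,v')>0$. Subdivide the cones spanned by $(v,v')$ and $(v',-v)$ minimally into unimodular cones. Record the weights $a_i$ defined by $f_{i-1}+f_{i+1}=a_if_i$. This gives a cyclic string
$$(1,b_1,\ldots,b_r,1,c_l,\ldots,c_1)$$
with trivial monodromy in $PSL(2,\ZZ)$. Here $(b_i)$ and $(c_j)$ are linear-dual, and the two entries $1$ belong to $v$ and $v'$. Changing the weight of a vertex multiplies the monodromy by a power of the transvection along that vertex. So, after exchanging $v$ and $v'$ if necessary, our matrix is conjugate to the monodromy of
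$$(1+k,b_1,\ldots,b_r,1-k,c_l,\ldots,c_1)\quad\text{with }k\ge1.$$

If $k\ge2$, blowups and a blowdown replace $(b_r,1-k,c_l)$ by $(b_r+1,2^{[k-2]},c_l+1)$. The result lies in $\cS_{2b}$.

If $k=1$, we replace $(b_r,0,c_l)$ by $(b_r+c_l)$. By symmetry, we may assume that $c_l=2$. Up to reversal and cyclic reordering, the result is
$$(b_r+2,b_{r-1},\ldots,b_1,2,c_1,\ldots,c_{l-1}).$$
This lies in $\cS_{2a}$, because $(b_r-1,b_{r-1},\ldots,b_1)$ and $(c_{l-1},\ldots,c_1)$ are linear-dual.

A hyperbolic conjugacy class in $PSL(2,\ZZ)$ determines its string with entries at least $2$, up to cyclic reordering. So the string we have found is $\ba$.
\end{proof}

\end{document}
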